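# Tight Bounds for Random-Oracle Unitary Synthesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang, Ramkumar and Wright proved that implementing a Haar random unitary of dimension $N=2^n$ with error $\epsilon$ takes $\Omega((1-\epsilon)^3\sqrt N)$ queries to a random Boolean function. We strengthen their theorem and give matching algorithms.

The best fidelity attainable with $k$ queries is $k^2/N$, up to a polynomial in $n$. The lower bound therefore improves to $\widetilde\Omega(\sqrt{(1-\epsilon)N})$. At constant error, the query complexity is $\Theta(\sqrt N)$. The impossibility also holds far from the uniform distribution: a query-efficient algorithm needs an oracle that falls $N^2/\mathrm{poly}(n)$ bits short of full entropy. Finally, a $T$-query-secure pseudorandom unitary in the random-oracle model has query complexity $\widetilde\Theta(\sqrt{T/N})$ throughout the range $N\le T\le N^2$.

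## 1 Introduction

How much does access to a Boolean function help in carrying out a quantum transformation? The Unitary Synthesis Problem of Aaronson and Kuperberg [AK07] asks whether a suitable function makes every $n$-qubit unitary easy. Until recently, the main results were a one-query lower bound [LMW24] and an algorithm with $\widetilde O(\sqrt N)$ queries [Ros21]. The problem now has a positive answer [OAI26], and $O(n)$ queries suffice [BRSL26]. These algorithms use oracles carefully built from the target unitary.

Constructions of pseudorandom unitaries (PRUs) do not get to choose their oracle. They start from a uniformly random function, which is later replaced by a pseudorandom one [MPSY24, MH25]. Brakerski and Yuen [BY26] named such constructions ROM-PRUs and related them to unitary synthesis. Huang, Ramkumar and Wright [HRW26] then showed that polynomially many queries to a random function cannot produce a Haar random unitary, or even a PRU secure against $N^{1+\gamma}$ queries. They also constructed a query-efficient PRU secure against $N/8$ queries.

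To our knowledge these are the best bounds to date, and they leave three questions. How well can an algorithm do with few queries? How far from random must a useful oracle be? And what does security beyond $N$ queries cost?

### 1.1 Our Results

A random-oracle synthesis algorithm is judged under the best coupling of its uniformly random oracle with a Haar random target. Its error $\epsilon$ is the expected diamond distance to the target. Its expected entanglement fidelity is then at least $1-\epsilon$. Section 3 gives the definitions.

**Theorem 1.1 (Optimal fidelity).** There are constants $c,C,k_0>0$ such that, for large $n$ and $k_0\le k\le\sqrt N$, the best expected fidelity of a $k$-query algorithm lies between $ck^2/N$ and $Cn^4k^2/N$. Error $\epsilon$ requires $k=\Omega(\sqrt{(1-\epsilon)N}/n^2)$.

For polynomial $k$, the bound of [HRW26] gives $1-\epsilon\le\mathrm{poly}(n)N^{-1/6}$. Ours gives $1-\epsilon\le\mathrm{poly}(n)/N$.

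Next we drop uniformity. The *deficiency* of a random oracle is the maximum possible entropy of its truth table minus its actual entropy.

**Theorem 1.2 (Useful oracles are far from random).** Synthesizing a Haar random unitary with error $\epsilon$, using $k$ queries to an oracle of deficiency $\Delta$, requires
$$k^2(N+\Delta)=\Omega\big((1-\epsilon)^3N^2\big).$$
The same holds for a uniform oracle with $\Delta$ bits of advice, which may depend on both the oracle and the target.

The case $\Delta=0$ already improves the main theorem of [HRW26], with no logarithmic loss. For efficient algorithms the advice bound is optimal up to $\mathrm{poly}(n)$, because $O(N^2)$ bits describe the target to constant error.

**Theorem 1.3 (Optimal synthesis).** Random-oracle unitary synthesis with error $\epsilon$ is possible with $O(\sqrt N\log^3(2/\epsilon))$ queries. For every constant $\epsilon\in(0,1)$, its query complexity is $\Theta(\sqrt N)$.

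**Theorem 1.4 (Optimal ROM-PRUs).** Let $T\ge N$ and $t=\min\{T,N^2\}$. A $k$-query ROM-PRU secure against $T$ queries, with implementation error $\epsilon$ and design error $\delta$, has
$$k=\Omega\Big(n^{-2}\sqrt{(1-\epsilon)(1-\delta)\,t/N}\Big).$$
Conversely, there is a strong ROM-PRU with $k=O\big(\sqrt{t/N}\,\log^4(T/\epsilon\delta)\big)$.

The previous lower bound was $\Omega((1-\epsilon)^3(1-\delta)\sqrt{t/N})$ [HRW26]. Theorem 4.3 also improves on it without the factor $n^{-2}$.

These results have three limits. Theorem 1.1 is tight for fidelity, but we do not show that diamond error $1-\Omega(k^2/N)$ is attainable. We do not know whether Theorem 1.2 is tight for intermediate $\Delta$. And, as in [HRW26], our PRU uses fixed non-explicit unitaries, so only its query cost is bounded.

### 1.2 Technical Overview

#### 1.2.1 Lower Bounds

Our starting point is the method of [HRW26]. One resamples the oracle bits of low influence, and controls the change in the output by a forward and a backward martingale [NPSS06].

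**Resampling at every scale.** We resample in rounds, doubling the influence threshold each time. A late round moves the output more, but by then the oracle holds less information about the target. The two effects cancel, as in mutual-information chaining [AAV18].

**Garbage.** We work directly with the Choi state $\rho$ of the implemented channel. To reach $k^2/N$, we track the smoothed spectral projections $\rho(\rho+\lambda)^{-1}$ in operator norm.

**Non-uniform oracles.** A non-uniform oracle may have many bits whose influence is low now but high once flipped. We resample those at the reduced rate $k^{-2}$ and charge them to the deficiency. The reversed walk also stops being a martingale. We handle this with Gaussian smoothing in the style of PAC-Bayesian bounds [CG17].

**Pseudorandom unitaries.** As in [BY26], the distinguisher performs tomography. With $t$ queries, its estimate has fidelity only about $t/N^2$. Our fidelity bound is sharp enough to apply to this estimate, and comparing $t/N^2$ with $k^2/N$ gives the result.

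#### 1.2.2 Upper Bounds

A Gaussian Hermitian matrix $G$ has independent entries, so a random oracle can supply it. Applying $e^{iG}$ then costs about $\sqrt N$ queries. Chen et al. [CDX+24] used products of such exponentials to build designs. We show that a short product is close to Haar measure itself, by a coupling in the spirit of [Oli09].

For PRUs we follow the construction and second-moment calculation of [HRW26], replacing random phases by Haar random blocks of dimension about $T/N$. This needs a character estimate, which we prove directly. Related estimates appear in [AGL24, CE26].

### 1.3 AI Use Disclosure

This paper, including its proofs, was produced by an AI model. It reports no computations.

**Organization.** Sections 2 and 3 give background and definitions. Section 4 proves the lower bounds, and Section 5 gives the constructions.

## 2 Preliminaries

### 2.1 Notation

Let $N=2^n$ and $d=N^2$. We identify $\mathbb C^d$ with the $N\times N$ matrices under the Frobenius inner product. A unitary $U$ gives the unit vector $u=U/\sqrt N$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The diamond distance $D_\diamond$ takes values in $[0,1]$. The letters $c,C$ denote positive absolute constants that may change between occurrences. Entropies are in nats.

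### 2.2 Standard Facts

We use the entropy inequality
$$\mathbb E_p\,\phi\le D(p\|q)+\ln\mathbb E_q\,e^{\phi}. \tag{1}$$

**Fact 2.1 ([MM13, Corollary 17]).** Let $\phi$ be a real function of independent Haar unitaries in $U(K)$ that is $L$-Lipschitz in the $\ell_2$-sum of the Frobenius norms. Then $\Pr[\phi\ge\mathbb E\phi+t]\le e^{-cKt^2/L^2}$. Taking a column, the same holds for a uniform unit vector in $\mathbb C^K$.

**Fact 2.2 (Matrix Freedman inequality [Tro11]).** Let $S$ be the final value of a Hermitian $d\times d$ martingale started at zero. Suppose its increments have norm at most $R$ and its predictable quadratic variation is at most $\sigma^2I$. Then $\Pr[\|S\|\ge t]\le2d\exp(-t^2/(2\sigma^2+2Rt/3))$.

**Fact 2.3 ([LC19, GSLW19]).** Suppose a Hermitian matrix $A$ is the block of a unitary $V$ in which all ancillas are zero. Then $O(\Lambda+\log(1/\epsilon))$ controlled calls to $V$ and $V^\dagger$ give a unitary whose block is within $\epsilon$ of $e^{i\Lambda A}$. For odd $q$, using $q$ calls gives the exact block $\sin(q\arcsin A)$.

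Finally, suppose the law of $g\in U(N)$ is invariant under conjugation. By Schur's lemma, every traceless $A$ satisfies
$$\mathbb E\,g^\dagger Ag=\kappa A,\qquad \kappa=\frac{\mathbb E|\mathrm{tr}\,g|^2-1}{N^2-1}. \tag{2}$$

### 2.3 Spread Vectors

Fix a sufficiently small absolute constant $c_0>0$. A random unit vector $v\in\mathbb C^d$ is *spread* if, for every matrix $A$ and every $t\ge0$,
$$\Pr\big[\,|Av|>3\|A\|_F/\sqrt d+t\|A\|\,\big]\le2e^{-c_0dt^2}.$$
For Haar $U$, the vector $u$ is spread by Fact 2.1. Indeed, $\mathbb E\,uu^\dagger=I/d$, and $|Au|$ is $\|A\|/\sqrt N$-Lipschitz in $U$.

**Lemma 2.4.** Suppose the law of $(Y,v)$ has relative entropy at most $\mathcal I$ from a product law whose second factor is spread. If $A=A(Y)$ always satisfies $\|A\|\le a$ and $\|A\|_F\le b$, then
$$\mathbb E|Av|^2\le C\big(b^2+a^2(1+\mathcal I)\big)/d.$$
In particular, $\mathbb E\langle v,\rho v\rangle\le C(1+\mathcal I)/d$ for every density matrix $\rho=\rho(Y)$.

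*Proof.* Let $\phi=\frac{c_0d}{2a^2}(|Av|-3b/\sqrt d)_+^2$. Under the product law, $\mathbb Ee^\phi\le3$. Apply (1). For the last claim take $A=\rho^{1/2}$. ∎

## 3 Random-Oracle Unitary Synthesis

Let $f\in\{0,1\}^M$ be a truth table and $O_f=\sum_x(-1)^{f(x)}\Pi_x$, where the $\Pi_x$ are orthogonal projections summing to $I$. An algorithm with $k\ge1$ queries is a family of isometries
$$W_f=V_kO_f\cdots V_1O_fV_0J:\ \mathbb C^N\to\mathbb C^N\otimes E.$$
Here $J$ appends zero ancillas and the $V_i$ are fixed unitaries. Discarding $E$ gives a channel $\Phi_f$. We place no bound on $M$ or $\dim E$. Let $\Phi_U$ be the channel of a unitary $U$.

**Definition 3.1 ([HRW26]).** The algorithm performs *random-oracle unitary synthesis with error $\epsilon$* if some coupling of a uniform $f$ and a Haar $U$ has $\mathbb E\,D_\diamond(\Phi_f,\Phi_U)\le\epsilon$.

**Definition 3.2 ([BY26]).** The algorithm is a *$(T,\epsilon,\delta)$-ROM-PRU* if there are unitaries $U_f$ such that:

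1. $D_\diamond(\Phi_f,\Phi_{U_f})\le\epsilon$ for every $f$.
2. For uniform $f$, no $T$-query algorithm distinguishes $U_f$ from Haar with advantage above $\delta$.

It is *strong* if the distinguisher may adaptively query $U,U^\dagger,\overline U,U^T$ and their controlled versions. Our lower bounds use only parallel forward queries.

Define the linear map $Z_f:E\to\mathbb C^d$ by
$$Z_fe=N^{-1/2}(I\otimes e^T)W_f.$$
Then $\|Z_f\|_F=1$, and $\rho_f=Z_fZ_f^\dagger$ is the Choi state of $\Phi_f$. The *fidelity* is $F(f,U)=\langle u,\rho_fu\rangle$. Testing both channels on a maximally entangled state gives
$$F(f,U)\ge1-D_\diamond(\Phi_f,\Phi_U). \tag{3}$$
The deficiency of $f$ is $\mathrm{def}(f)=M\ln2-H(f)$, its relative entropy from uniform. Likewise $\mathrm{def}(f|Y)=M\ln2-H(f|Y)$.

## 4 Lower Bounds

By (3), the next three theorems imply all the lower bounds in Section 1.1.

**Theorem 4.1 (Fidelity bound).** For every coupling of a uniform $f$ and a spread vector $v$,
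$$\mathbb E\langle v,\rho_fv\rangle\le Cn^4k^2/N.$$

**Theorem 4.2 (Deficiency bound).** For every coupling of a Haar $U$ and an oracle with $\mathrm{def}(f)\le\Delta$,
$$\mathbb EF(f,U)\le C\big(k^2(N+\Delta)/N^2\big)^{1/3}.$$
The same holds if $f$ is uniform and the algorithm is selected by $\Delta$ bits of advice depending on $(f,U)$.

**Theorem 4.3 (ROM-PRU bound).** Let $t=\min\{T,N^2\}$ and $\epsilon,\delta<1$. Every $k$-query $(T,\epsilon,\delta)$-ROM-PRU satisfies
$$k^2\ge\frac{c(1-\epsilon)(1-\delta)\,t}{n^4N}\qquad\text{and}\qquad k^2\Big(N+\ln\frac1{1-\delta}\Big)\ge c(1-\epsilon)^3t.$$

### 4.1 Influences

Split the circuit at query $i$ as $W_f=L_{f,i}O_fR_{f,i}$, where $L_{f,i}$ is unitary and $R_{f,i}$ is an isometry. Adapting the weights of [HRW26] to circuits with garbage, set
$$r_f(x)=\sum_{i=1}^k\|\Pi_xR_{f,i}\|_F^2,\qquad \ell_f(x)=\sum_{i=1}^k\|(I\otimes\overline{Z_f})L_{f,i}\Pi_x\|_F^2,\qquad w_f=r_f+\ell_f.$$
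Each of $r_f$ and $\ell_f$ sums to $kN$ over $x$.

Write $g=f^x$ for $f$ with bit $x$ flipped, and $\partial_xZ=Z_g-Z_f$. Telescoping gives $W_g-W_f=\pm2\sum_iL_{f,i}\Pi_xR_{g,i}$. For $e\in E$ and $b\in\mathbb C^d$, with $b$ viewed as a matrix on the right of (6), Cauchy–Schwarz yields
$$\|\partial_xZ\|_F^2\le\frac{4k}N\min\{r_f(x),r_g(x)\}, \tag{4}$$
$$|\partial_xZ\,e|^2\le\frac4N\,r_g(x)\sum_i\|(I\otimes e^T)L_{f,i}\Pi_x\|_F^2, \tag{5}$$
$$|\langle b,\partial_xZ\,e\rangle|^2\le\frac4N\,r_g(x)\sum_i\|b^\dagger(I\otimes e^T)L_{f,i}\Pi_x\|_F^2. \tag{6}$$
The minimum in (4) comes from exchanging $f$ and $g$.

**Lemma 4.4.** For $g=f^x$, we have $w_g(x)\le12k^2w_f(x)$.

*Proof.* We omit the argument $x$. The difference $R_{g,i}-R_{f,i}$ is a sum over $j<i$ of a unitary times $\pm2\Pi_xR_{f,j}$. Hence $\|\Pi_xR_{g,i}\|_F\le2\sum_j\|\Pi_xR_{f,j}\|_F\le2\sqrt{kr_f}$, so $r_g\le4k^2r_f$.

The same argument from the left gives $\|(I\otimes\overline{Z_f})L_{g,i}\Pi_x\|_F\le2\sqrt{k\ell_f}$. Replacing $Z_f$ by $Z_g$ adds at most $\sqrt N\|\partial_xZ\|_F\le2\sqrt{kr_f}$. Thus $\ell_g\le8k^2w_f$. ∎

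Fix a *level* $s>0$. Call $x$ *heavy at $f$* if $w_f(x)>s/k$. At most $2k^2N/s$ inputs are heavy at any $f$. Give the edge $\{f,f^x\}$ the rate
$$\omega(f,x)=\begin{cases}1&\text{if $x$ is heavy at neither endpoint (a \textit{light} edge)},\\ k^{-2}&\text{if $x$ is heavy at exactly one endpoint (a \textit{mixed} edge)},\\ 0&\text{otherwise.}\end{cases}$$

**Lemma 4.5.** For all $f,e,b$ and every unitary $U$:

(a) $\sum_x\omega(f,x)|\partial_xZ\,e|^2\le48s|e|^2$.

(b) $\sum_x\omega(f,x)|\langle b,\partial_xZ\,e\rangle|^2\le48s|b|^2|e|^2/N$.

(c) $\sum_x\|\partial_xZ\|_F^2\le4k^2$. If $\omega(f,x)>0$, then $\|\partial_xZ\|_F^2\le4s/N$.

(d) If $\omega(f,x)>0$, then $\|\partial_xZ\,Z_f^\dagger\|_F^2\le48s^2/N$ and $|\langle u,\partial_xZ\,Z_f^\dagger u\rangle|^2\le48s^2/N^2$.

*Proof.* Lemma 4.4 gives $\omega(f,x)r_g(x)\le12s/k$. Summing (5) and (6) over $x$ proves (a) and (b). Part (c) follows from (4).

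For (d), Lemma 4.4 gives $r_g(x)\ell_f(x)\le12s^2$. Summing (5) over the columns $e$ of $Z_f^\dagger$ bounds the first quantity by $4r_g(x)\ell_f(x)/N$. For the second, use (6) with $b=u$ and $e=Z_f^\dagger u$. The matrix $U/\sqrt N$ has operator norm $N^{-1/2}$, and $e^T$ is a unit row vector times $\overline{Z_f}$. So the sum in (6) is at most $\ell_f(x)/N$. ∎

### 4.2 Resampling

A *step* at level $s$ picks a uniform $x$ and resamples $f(x)$ with probability $\omega(f,x)$. This is a symmetric Markov kernel. A *round* consists of $M$ steps.

Given $s_0>0$, put $s_j=2^{-j}s_0$ and choose $j_{\max}$ with $k^2N/s_{j_{\max}}\ge M$. Start from $f^{(j_{\max})}=f$. For $j=j_{\max},\dots,1$, obtain $f^{(j-1)}$ from $f^{(j)}$ by a round at level $s_j$, using fresh randomness.

**Lemma 4.6.** For every pair $(f,Y)$ and every $0\le j\le j_{\max}$,
$$\mathrm{def}(f^{(j)}|Y)\le64k^2N/s_j+8k^2\,\mathrm{def}(f).$$
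Moreover, the unconditional deficiency never increases along the chain.

*Proof.* For a distribution $p$ on the cube and an edge $a$, let $p(a)$ be the total mass of its two endpoints. Let $\eta_p(a)\in[0,p(a)]$ be $p(a)$ times the relative entropy from uniform of the conditional law on $a$.

By the chain rule and convexity, one step lowers $\mathrm{def}(p)$ by at least $M^{-1}\sum_a\omega(a)\eta_p(a)$. This proves the last claim. Han's inequality gives $\sum_a\eta_p(a)\ge\mathrm{def}(p)$. So the deficiency after the step is at most
$$(1-1/M)\,\mathrm{def}(p)+\frac1M\sum_{a\text{ not light}}p(a). \tag{7}$$

Let $p_i$ be the unconditional law after $i$ steps, $\Delta_i$ its deficiency, and $K_i$ the deficiency given $Y$. Averaging (7) over $Y$ bounds $K_{i+1}$ by $(1-1/M)K_i+M^{-1}\sum_{a\text{ not light}}p_i(a)$.

Let $p_i^*(a)$ be the mass of those endpoints of $a$ at which its direction is heavy. Then $\sum_ap_i^*(a)\le2k^2N/s$. On an edge of rate zero, $p_i(a)=p_i^*(a)$. On a mixed edge, either $p_i(a)\le4p_i^*(a)$, or Pinsker's inequality gives $p_i(a)\le8\eta_{p_i}(a)$. The one-step decrease above also gives $M^{-1}\sum_{a\text{ mixed}}\eta_{p_i}(a)\le k^2(\Delta_i-\Delta_{i+1})$. Therefore
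$$K_{i+1}\le(1-1/M)K_i+\frac{8k^2N}{sM}+8k^2(\Delta_i-\Delta_{i+1}).$$

The quantity $K_i'=(K_i-8k^2(\Delta_0-\Delta_i))_+$ obeys this recurrence without the last term. A round at level $s_j$ thus takes $K'$ to at most $K'/e+8k^2N/s_j$. Since $64/e+8\le32$, downward induction on $j$ gives $K'\le64k^2N/s_j$ at $f^{(j)}$. ∎

We also need the forward–backward decomposition. Suppose $h(f,f)=0$ and $X_g-X_f=h(f,g)-h(g,f)$. For a round $f_0,\dots,f_M$, define
$$\bar h(f)=\frac1{2M}\sum_x\omega(f,x)h(f,f^x),\qquad S^{\rightarrow}=\sum_{i=1}^M\big(h(f_{i-1},f_i)-\bar h(f_{i-1})\big).$$
The sum $S^\rightarrow$ is a martingale. Let $S^\leftarrow$ be the same function of the reversed path. Telescoping gives
$$X_{f_M}-X_{f_0}=S^\rightarrow-S^\leftarrow+\bar h(f_0)-\bar h(f_M). \tag{8}$$
If $f_0$ is uniform, the path and its reversal have the same law.

### 4.3 Proof of Theorem 4.1

We may assume $k^2\le N$. Fix $\lambda\in[k^2/N,2]$ and set
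$$G_f=(\rho_f+\lambda)^{-1},\qquad P_f=\rho_fG_f.$$
Then $\|G_f\|\le1/\lambda$, $\|Z_f^\dagger G_f\|\le1/(2\sqrt\lambda)$, $0\preceq P_f\preceq I$ and $\|P_f\|_F^2\le1/\lambda$.

**Lemma 4.7.** At level $s$, the differences $\partial_xP=P_{f^x}-P_f$ satisfy
$$\sum_x\omega(f,x)(\partial_xP)^2\preceq\frac{228s}\lambda I.$$
If $\omega(f,x)>0$, then $\|\partial_xP\|^2\le4s/(N\lambda)$.

*Proof.* With $g=f^x$, the resolvent identity gives $\partial_xP=\lambda G_g(\rho_g-\rho_f)G_f$. Since $\rho_g-\rho_f=\partial_xZ\,Z_f^\dagger+Z_g\,\partial_xZ^\dagger$, we get $\|\partial_xP\|\le\|\partial_xZ\|/\sqrt\lambda$. The second claim follows from Lemma 4.5(c).

For the first, take a unit vector $z$ and put $y=G_fz$. Substituting $Z_g=Z_f+\partial_xZ$ gives
$$|\partial_xP\,z|\le|\partial_xZ\,Z_f^\dagger y|+|Z_f\,\partial_xZ^\dagger y|+\|\partial_xZ\|^2/\lambda.$$
We bound the $\omega$-weighted sum of squares of each term using Lemma 4.5.

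- By (a), the first contributes at most $12s/\lambda$.
- By (b), summed over the columns of $Z_f^\dagger$, the second contributes at most $48s/(N\lambda^2)\le48s/\lambda$.
- By (c), the third contributes at most $16k^2s/(N\lambda^2)\le16s/\lambda$.

The total is at most $3(12+48+16)s/\lambda$. ∎

Run the chain with $s_0=\lambda$, and let $D_j=P_{f^{(j)}}-P_{f^{(j-1)}}$. Apply (8) with $h(f,g)=(P_g-P_f)/2$. As $f$ is uniform, both sums are martingales in their own time directions. Their quadratic variation is $O(2^{-j})$. Their increments, and the two boundary terms, have norm $O(2^{-j/2}/\sqrt N)$. Since $N\ge n$, Fact 2.2 gives
$$\Pr[\|D_j\|>t2^{-j/2}]\le4d\,e^{-ct\sqrt n}\qquad(t\ge C\sqrt n).$$
Integrating this tail, there is a constant $C_1$ such that the event $\mathcal B_j=\{\|D_j\|^2>C_1n2^{-j}\}$ satisfies $\mathbb E[\|D_j\|^2\mathbf 1_{\mathcal B_j}]\le2^{-j}/d$. In particular,
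$$\mathbb E|D_jv|^2\le Cn2^{-j}. \tag{9}$$

By the Markov property and Lemma 4.6, the mutual information between $v$ and $(f^{(j)},f^{(j-1)})$ is at most $64\cdot2^jk^2N/\lambda$. Apply Lemma 2.4 to $D_j\mathbf 1_{\neg\mathcal B_j}$, with $a^2=C_1n2^{-j}$ and $b^2=4/\lambda$. The powers of two cancel, so
$$\mathbb E|D_jv|^2\le\frac{Cnk^2}{N\lambda}. \tag{10}$$
The same two lemmas give $\mathbb E|P_{f^{(0)}}v|^2\le Ck^2/(N\lambda)$.

Now $P_f=P_{f^{(0)}}+\sum_jD_j$. Use the triangle inequality in $L^2$, with (10) for $j\le n$ and (9) for $j>n$. This yields
$$\mathbb E|P_fv|^2\le\frac{Cn^3k^2}{N\lambda}. \tag{11}$$
Finally, $\int_y^{2y}(y/(y+\lambda))^2\,d\lambda=y/6$. Applying this to each eigenvalue $y\ge k^2/N$ of $\rho_f$ gives
$$\rho_f\preceq\frac{k^2}NI+6\int_{k^2/N}^2P_f^2\,d\lambda.$$
Integrating (11) proves the theorem. ∎

### 4.4 Proof of Theorem 4.2

**Lemma 4.8.** Fix an algorithm, $\Delta\ge0$ and $0<\tau\le1$. There is a randomized map $f\mapsto f'$ such that every triple $(f,U,Y)$ with $U$ unitary and $\mathrm{def}(f)\le\Delta$ satisfies
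$$\mathbb EF(f',U)\ge\mathbb EF(f,U)-C\tau,\qquad \mathrm{def}(f'|Y)\le72k^2(N+\Delta)/\tau^2.$$

*Proof.* Put $\Delta'=N+\Delta$. Run the chain with $s_0=\tau^2N/\Delta'$ and let $f'=f^{(0)}$. Lemma 4.6 gives the second claim.

For the first, consider a round at level $s\le s_0$. Let $h(f,g)$ be the Hermitian part of $(Z_g-Z_f)Z_f^\dagger$. Then $\rho_g-\rho_f=h(f,g)-h(g,f)$. Define
$$q_x=\langle u,h(f,f^x)u\rangle^2+\|h(f,f^x)\|_F^2/N,\qquad \beta=\tfrac1{10}\sqrt{N\Delta'/s}.$$
For all $f$ and $U$, Lemma 4.5(a), (b) and (d) give
$$\sum_x\omega(f,x)q_x\le96s/N,\qquad q_x\le96s^2/N^2\le\beta^{-2}\ \text{ if }\omega(f,x)>0. \tag{12}$$

Let $\psi(y)=e^y-1-y$. For a Hermitian $d\times d$ matrix $B$, set
$$\Psi=\beta\,\mathrm{tr}(BS^\rightarrow)-\frac1{2M}\sum_{i=0}^{M-1}\sum_x\omega(f_i,x)\,\psi\big(\beta\,\mathrm{tr}(B\,h(f_i,f_i^x))\big).$$
Apply $\mathbb Ee^y\le\exp(\mathbb Ey+\mathbb E\psi(y))$ at each step. This shows that $\mathbb Ee^\Psi\le1$ for each fixed $B$ when the round starts from the uniform law.

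Let $\Gamma$ be an independent Gaussian Hermitian matrix with variance $1/N$ in every Frobenius-unit direction. We compare two laws of the pair (path, $B$). In the reference law, the path starts from uniform and $B=\Gamma$. In the actual law, we take the true path and $B=uu^\dagger+\Gamma$.

The relative entropy of the path is that of its starting point, so it is at most $\Delta$. Given the path, $B$ is a mixture of unit shifts of $\Gamma$, which adds at most $N/2$ by convexity. Hence (1) gives $\mathbb E\Psi\le\Delta'$ under the actual law.

Given $U$ and the path, each argument of $\psi$ is Gaussian. Its mean $m$ and variance $\sigma^2$ satisfy $m^2+\sigma^2=\beta^2q_x\le1$. Its expected $\psi$-value is therefore
$$e^{m+\sigma^2/2}-1-m\le2\beta^2q_x.$$
By (12),
$$\beta\,\mathbb E\langle u,S^\rightarrow u\rangle\le\Delta'+96\beta^2s/N\le2\Delta'.$$

The same argument applies to $-h$. It also applies to the reversed path, whose relative entropy is unchanged because the reference law is reversible. So each sum in (8) contributes at most $20\sqrt{s\Delta'/N}$ to the change in expected fidelity. By (12) and $s\le1$, each boundary term contributes at most $10\sqrt{s\Delta'/N}$. Round $j$ thus changes $\mathbb EF$ by at most $60\tau2^{-j/2}$. Sum over $j$. ∎

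To prove the theorem, allow more generally that the law of $U$ has relative entropy at most $\Delta$ from Haar. Lemma 4.8 with $Y=U$, followed by Lemma 2.4, gives
$$\mathbb EF(f,U)\le C\tau+\frac{Ck^2(N+\Delta)}{\tau^2N^2}.$$
Take $\tau^3=k^2(N+\Delta)/N^2$. If this exceeds one, there is nothing to prove.

For advice, condition on its value. The resulting relative entropies of $f$ and $U$ each have mean at most $\Delta$, since these means are mutual informations with the advice. The claim follows by concavity of the cube root. ∎

### 4.5 Proof of Theorem 4.3

Write $U=U_f$, $\alpha=1-\epsilon$ and $\Delta=\ln\frac1{1-\delta}$. With $t$ parallel queries, prepare $u^{\otimes t}$ and apply the covariant measurement of [Hay98]. Its outcome $v$ has density proportional to $|\langle v,u\rangle|^{2t}$ on the unit sphere. Thus
$$v=\sqrt B\,e^{i\theta}u+\sqrt{1-B}\,w,$$
where $B\sim\mathrm{Beta}(t+1,d-1)$ and $w$ is a uniform unit vector orthogonal to $u$.

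If $U$ were Haar, the outcome would be spread. This follows from $|Av|\le|Au|+|Aw|$, the bound $\mathbb E[|Aw|^2\mid u]\le\|A\|_F^2/(d-1)$, and Fact 2.1. By security, we can therefore couple $v$ with a spread vector $v_0$ so that $\mathcal E=\{v=v_0\}$ has probability at least $1-\delta$.

Let $f'$ be obtained from $f$ by any randomized map with fresh randomness. We claim that
$$\mathbb E[\langle v,\rho_{f'}v\rangle\mid\mathcal E]\ge\frac t{16d}\,\mathbb E[F(f',U)\mid\mathcal E]-\frac{C(1+\Delta)}d. \tag{13}$$

Let $F=F(f',U)$ and $z=\rho_{f'}u/\sqrt F$, with $z=0$ if $F=0$. Then $|z|\le1$. With $y=t/(8d)$, Cauchy–Schwarz gives
$$\langle v,\rho_{f'}v\rangle\ge|\langle z,v\rangle|^2\ge\tfrac12BF-|\langle z,w\rangle|^2\ge\tfrac y2F-(y-B)_+-|\langle z,w\rangle|^2.$$

The variable $B$ is distributed as the $(t+1)$st smallest of $t+d-1$ uniform points in $[0,1]$. Hence $\Pr[B<y]\le\binom{2d}ty^t\le(e/4)^t$, and $\mathbb Ee^{d(y-B)_+}\le2$. Also $\mathbb E|\langle z,w\rangle|^{2j}\le j!/(d-1)^j$, so $\mathbb Ee^{d|\langle z,w\rangle|^2/2}\le3$. By Jensen's inequality, both error terms have mean $O((1+\Delta)/d)$ given $\mathcal E$. This proves (13).

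For the first bound take $f'=f$, so that $F\ge\alpha$ always. Apply Theorem 4.1 to $v_0$ and use $(1-\delta)(1+\Delta)\le1$:
$$\frac{Cn^4k^2}N\ge\mathbb E\langle v_0,\rho_fv_0\rangle\ge\frac{(1-\delta)\alpha t}{16d}-\frac Cd.$$
The last term can be absorbed into the left side.

For the second bound, condition on $\mathcal E$. Then $\mathrm{def}(f)\le\Delta$, and the law of $v$ has relative entropy at most $\Delta$ from a spread law. Apply Lemma 4.8 with $Y=v$ and $\tau=c\alpha$, so that $\mathbb E[F(f',U)\mid\mathcal E]\ge\alpha/2$. Lemma 2.4 bounds the left side of (13) by $Ck^2(N+\Delta)/(\alpha^2d)$. Hence $\alpha^3t\le Ck^2(N+\Delta)$. ∎

## 5 Matching Constructions

We may assume the usual bit-flip access to $f$. Reserve an input $x_0$, and query $x$ or $x_0$ according to a qubit in the Hadamard basis. Up to an overall sign, this adds $f(x)\oplus f(x_0)$ to that qubit. These bits are again independent and uniform.

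**Theorem 5.1.** For $0<\epsilon<1$, there is an algorithm with $O(\sqrt N\log^3(2/\epsilon))$ bit-flip queries, together with unitaries $U_f$, such that:

1. $\|W_f-JU_f\|\le\epsilon$ for every $f$.
2. Some coupling of a uniform $f$ and a Haar $U$ has $\mathbb E\|U_f-U\|\le\epsilon$.

**Theorem 5.2.** For large $n$ and $k\ge k_0$, there are an algorithm with at most $k$ queries and a coupling of a uniform $f$ and a Haar $U$ with $\mathbb EF(f,U)\ge c\min\{1,k^2/N\}$.

**Theorem 5.3.** For $T\ge N$ and $0<\epsilon,\delta<1$, there is a strong $(T,\epsilon,\delta)$-ROM-PRU with $O\big(\sqrt{\min\{T,N^2\}/N}\,\log^4(T/\epsilon\delta)\big)$ queries.

The diamond distance of two channels is at most the operator-norm distance of their isometries. These theorems therefore complete the proofs of Theorems 1.1, 1.3 and 1.4.

### 5.1 Products of Gaussian Exponentials

Let $G_1,G_2,\dots$ be independent GUE matrices with $\mathbb E|G_{ab}|^2=1/N$, and let $\theta$ be an independent uniform angle.

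**Lemma 5.4.** For some $L=O(\log(2/\epsilon))$, the unitary $V=e^{i\theta}e^{iG_1}\cdots e^{iG_L}$ can be coupled with a Haar $U$ so that $\mathbb E\|V-U\|\le\epsilon$.

*Proof.* For $g=e^{iG}$, the constant $\kappa$ in (2) is below one for every $N\ge2$. By Wigner's theorem, its limit as $N\to\infty$ is also below one. Hence $\kappa\le1-c$ uniformly.

Write $V_j=e^{i\theta}e^{iG_1}\cdots e^{iG_j}$. We construct Haar unitaries $U_j=V_je^{iA_j}$ with $A_j$ traceless and Hermitian. To start, write an independent Haar unitary as $e^{iA}$ with $\|A\|\le\pi$, and let $A_0$ be the traceless part of $A$. The uniform phase makes $U_0$ Haar, and $\|A_0\|_F^2\le\pi^2N$.

With $g=e^{iG_{j+1}}$, define
$$U_{j+1}=U_j\,e^{-iA_j/2}ge^{iA_j/2}=V_{j+1}\,e^{ig^\dagger A_jg/2}e^{iA_j/2}.$$
The factor multiplying $U_j$ is independent of the past, by conjugation invariance. So $U_{j+1}$ is Haar.

The geodesic Frobenius metric on $SU(N)$ is bi-invariant, and the exponential map into it is 1-Lipschitz. We can therefore write $e^{ig^\dagger A_jg/2}e^{iA_j/2}=e^{iA_{j+1}}$ with $A_{j+1}$ traceless and $\|A_{j+1}\|_F\le\frac12\|A_j+g^\dagger A_jg\|_F$. By (2),
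$$\mathbb E\|A_{j+1}\|_F^2\le\tfrac{1+\kappa}2\,\mathbb E\|A_j\|_F^2.$$
Hence $\mathbb E\|V-U_L\|_F^2\le\gamma^2N$ with $\gamma=\pi e^{-cL}$. If $\epsilon\le C/\sqrt N$, then $\log N=O(\log(2/\epsilon))$ and we are done.

Otherwise we improve the coupling. Since $\mathbb E|\mathrm{tr}\,U^j|^2=\min\{j,N\}$ for Haar $U$ [DE01], we have $\mathbb E|\mathrm{tr}\,V^j|/N\le j(\gamma+1/N)$. The Erdős–Turán inequality bounds the expected discrepancy of the eigenangles of $V$ by
$$C\min_{m\ge1}\big(1/m+m(\gamma+1/N)\big)\le C\sqrt{\gamma+1/N}.$$
The same bound holds for a Haar unitary.

The $j$th smallest eigenangle in $[0,2\pi)$ differs from $2\pi j/N$ by at most $2\pi$ times the sum of the discrepancy and $1/N$. Both laws are conjugation invariant, so we may give the two sorted spectra a common Haar eigenbasis. This coupling has $\mathbb E\|V-U\|\le C\sqrt{\gamma+1/N}$. Take $\gamma\le c\epsilon^2$. ∎

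### 5.2 Proofs of Theorems 5.1 and 5.2

**Rounding.** Partition the real line into $2^b$ intervals of equal standard Gaussian measure. Replace a Gaussian $\xi$ by its conditional mean $\tilde\xi$ on its interval. Then $\tilde\xi$ is determined by $b$ uniform bits, and $|\tilde\xi|=O(\sqrt b)$.

Intervals inside $[-\sqrt{b\ln2},\sqrt{b\ln2}]$ have length $O(2^{-b/2})$, and the others have total mass $O(2^{-b/2})$. So $\xi-\tilde\xi$ has mean zero and fourth moment $O(2^{-b/4})$.

Round each independent real coordinate of $G$ in this way to get $\widetilde G$. Latała's inequality [Lat05] states that a matrix $X$ with independent centered entries satisfies
$$\mathbb E\|X\|\le C\Big(\max_i\big(\textstyle\sum_j\mathbb EX_{ij}^2\big)^{1/2}+\max_j\big(\sum_i\mathbb EX_{ij}^2\big)^{1/2}+\big(\sum_{i,j}\mathbb EX_{ij}^4\big)^{1/4}\Big).$$
Applying it to the real and imaginary parts of each triangle gives $\mathbb E\|G-\widetilde G\|\le C2^{-b/16}$.

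**Block encoding.** Store the bits of $\widetilde G$ in the oracle. Take $\Lambda=C\sqrt{bN}$, so that $N|\widetilde G_{xy}|\le\Lambda$ for all $x,y$. On input $|y\rangle$, prepare a uniform superposition over $x$ in a second register. Read $\widetilde G_{xy}$, give the zero state of a flag qubit the amplitude $N\widetilde G_{xy}/\Lambda$, and erase the bits read. Then swap the two registers and apply Hadamards to the second. This circuit makes $O(b)$ queries, and its zero-ancilla block is $\widetilde G/\Lambda$.

*Proof of Theorem 5.1.* Use Lemma 5.4 with error $\epsilon/2$. Let
$$U_f=e^{i\tilde\theta}e^{i\widetilde G_1}\cdots e^{i\widetilde G_L},$$
where $\tilde\theta$ is $\theta$ rounded to $b$ bits, also read from the oracle. Since $\|e^{iG}-e^{i\widetilde G}\|\le\|G-\widetilde G\|$, property 2 holds for some $b=O(\log(2/\epsilon))$.

Implement each exponential by Fact 2.3 with block error $\epsilon^2/(2L^2)$. If a block is within $\epsilon'$ of a unitary, the full isometry is within $\sqrt{2\epsilon'}$ of the clean implementation. This gives property 1 for every oracle. The number of queries is $O(Lb(\Lambda+\log(2L/\epsilon)))=O(\sqrt N\log^3(2/\epsilon))$. ∎

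*Proof of Theorem 5.2.* Couple $G$ and a Haar $U$ through a common eigenbasis. List the eigenvalues of $G$ and the real parts of those of $U$ in the same order. Then $N^{-1}\mathbb E\,\mathrm{Re\,tr}(U^\dagger G)$ converges to the integral of the product of the semicircle and arcsine quantile functions. This is positive, so the expression is at least a constant $c_1>0$ for large $N$.

Fix a constant $b$ with $\mathbb E\|G-\widetilde G\|\le c_1/4$. For odd $q$, Fact 2.3 gives an $O(q)$-query channel with Kraus operator $A=\sin(q\arcsin(\widetilde G/\Lambda))$. We have $|\sin(q\arcsin y)-qy|\le C|qy|^3$ on $[-1,1]$. By Jensen's inequality, $\mathbb E\,\mathrm{tr}|\widetilde G|^3\le\mathbb E\,\mathrm{tr}|G|^3=O(N)$. Hence
$$\sqrt{\mathbb EF}\ge\frac1N\,\mathbb E\,\mathrm{Re\,tr}(U^\dagger A)\ge\frac q\Lambda\Big(\frac{3c_1}4-\frac{Cq^2}{\Lambda^2}\Big).$$
Choose an odd $q=\Theta(\min\{k,\sqrt N\})$ with a sufficiently small implied constant. ∎

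### 5.3 Proof of Theorem 5.3

Replacing $U$ by $U'$ changes the acceptance probability of a strong $T$-query distinguisher by at most $2T\|U-U'\|$. If $T>N^2$, or if $N$ is below an absolute constant, Theorem 5.1 with error $\epsilon\delta/(2T)$ therefore suffices.

Otherwise, let $K$ be the least power of two with $K\ge\max\{2,T/N\}$. Let $\mathcal H=U(K)^{N/K}$ be the block-diagonal subgroup of $U(N)$. Our ensemble is
$$U=B_LH_L\cdots B_1H_1B_0,$$
where the $B_i$ are independent Haar elements of $\mathcal H$ and the $H_i$ are fixed.

Index the irreducible representations $\pi_\lambda$ of $U(N)$ by integers $\lambda_1\ge\dots\ge\lambda_N$. Let $d_\lambda$ be the dimension and $\chi_\lambda$ the character. The operator $Q_\lambda=\mathbb E_{h\in\mathcal H}\,\pi_\lambda(h)$ is a projection, whose rank we call $b_\lambda$. Since $\mathcal H$ contains all scalars, $b_\lambda=0$ unless $\sum_i\lambda_i=0$.

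Let $\mathcal R$ be the set of nonzero $\lambda$ with $\sum_i\lambda_i=0$ and $\sum_i|\lambda_i|\le2T$. For $1\le j<N$, put $a_j=\lambda_j-\lambda_{j+1}$ and $j^*=\min\{j,N-j\}$. For integers $\ell\ge1$, define
$$m(\ell)=\sum_{j:\,j^*\ge\ell}a_jj^*,\qquad r(\lambda)=\max_{\ell\ge1}\min\{m(\ell),N\ell\}.$$
Summation by parts gives $m(1)\le\sum_i|\lambda_i|$. So $r(\lambda)$ is an integer in $[1,2T]$ for $\lambda\in\mathcal R$.

**Lemma 5.5.** For large $N$, every $\lambda\in\mathcal R$ has $b_\lambda/d_\lambda\le e^{-c\,r(\lambda)}$.

*Proof.* Fix $h$ with $|\mathrm{tr}\,h|\le N/4$, and let $X=ghg^\dagger$ for Haar $g\in U(N)$. Write $X_{[j]}$ for the leading $j\times j$ block. Schur's lemma gives $\mathbb E\,\pi_\lambda(X)=(\chi_\lambda(h)/d_\lambda)I$. The diagonal matrix element of $\pi_\lambda(X)$ at a highest weight vector is $(\det X)^{\lambda_N}\prod_j(\det X_{[j]})^{a_j}$. Therefore
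$$|\chi_\lambda(h)|/d_\lambda\le\mathbb E\prod_j|\det X_{[j]}|^{a_j}. \tag{14}$$

Complementary principal minors of a unitary have equal modulus. So $|\det X_{[j]}|=|\det A|$ for a principal block $A$ of size $j^*\le N/2$. Applying (2), with $\kappa\le1/16$, gives
$$\mathbb E\|A\|_F^2=j^*\big(\kappa+(1-\kappa)j^*/N\big)\le\tfrac9{16}j^*.$$
The function $\|A\|_F$ is 2-Lipschitz in $g$. By Fact 2.1, $\|A\|_F\le\frac78\sqrt{j^*}$ except with probability $e^{-cNj^*}$. When this holds, the AM–GM inequality gives $|\det A|\le(7/8)^{j^*}$.

Take a union bound over all $j$ with $j^*\ge\ell$. It bounds (14) by $(7/8)^{m(\ell)}+Ce^{-cN\ell}$. Choose $\ell$ attaining $r=r(\lambda)$, so that $m(\ell)\ge r$ and $N\ell\ge\max\{r,N\}$.

Now let $h$ be Haar in $\mathcal H$. Its trace has mean zero and is $\sqrt N$-Lipschitz, so $\Pr[|\mathrm{tr}\,h|>N/4]\le4e^{-cNK}$ by Fact 2.1. Also $NK\ge\max\{r/2,N\}$. Since $b_\lambda=\mathbb E_h\chi_\lambda(h)$,
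$$b_\lambda/d_\lambda\le(7/8)^r+Ce^{-c(r+N)}.$$
For large $N$ and $r\ge1$, this is at most $e^{-c'r}$ for a constant $c'>0$. ∎

**Lemma 5.6.** For $N\ge4$ and every $r\ge1$, the sum of $d_\lambda^2$ over $\lambda\in\mathcal R$ with $r(\lambda)=r$ is at most $N^{22r}$.

*Proof.* Let $\ell$ be least with $m(\ell)\le N\ell$. Then $m(\ell)\le r$ and $N(\ell-1)\le r$. Split $\lambda=\lambda'+\lambda''$, where $\lambda'$ carries the gaps $a_j$ with $j^*\ge\ell$ and $\lambda''$ carries the rest. Since $\pi_\lambda$ occurs in $\pi_{\lambda'}\otimes\pi_{\lambda''}$, we have $d_\lambda\le d_{\lambda'}d_{\lambda''}$. For the same reason,
$$d_{\lambda'}\le\prod_{j^*\ge\ell}\binom Nj^{a_j}\le N^r.$$

All but at most $2(\ell-1)$ entries of $\lambda''$ are equal. So in Weyl's formula $d_{\lambda''}=\prod_{i<j}\big(1+\frac{\lambda''_i-\lambda''_j}{j-i}\big)$, at most $2r$ factors differ from one. Each is at most $1+2T\le N^3$. Thus $d_\lambda\le N^{7r}$.

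Finally, $\lambda\in\mathcal R$ is determined by its gaps. At most $m(\ell)+2(\ell-1)\le2r$ gaps are nonzero, and each is at most $2T$. This leaves at most $(2TN)^{2r}\le N^{8r}$ choices. ∎

We now use the second-moment argument of [HRW26]. A strong distinguisher's acceptance probability takes values in $[0,1]$. It is a polynomial of degree at most $2T$ in the entries of $U$ and $\overline U$, so it involves only representations with $\sum_i|\lambda_i|\le2T$. By Parseval and Cauchy–Schwarz, every distinguisher has squared advantage at most
$$\Sigma=\sum_{\lambda\in\mathcal R}d_\lambda\,\|Q_\lambda\pi_\lambda(H_L)Q_\lambda\cdots\pi_\lambda(H_1)Q_\lambda\|_F^2.$$

Choose the $H_i$ independently from Haar measure. Schur's lemma gives $\mathbb E\,\pi_\lambda(H)^\dagger Q_\lambda\pi_\lambda(H)=(b_\lambda/d_\lambda)I$. By Lemmas 5.5 and 5.6,
$$\mathbb E\Sigma=\sum_{\lambda\in\mathcal R}d_\lambda^2(b_\lambda/d_\lambda)^{L+1}\le\sum_{r\ge1}N^{22r}e^{-cLr}\le\delta^2/4$$
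for some $L=O(n+\log(1/\delta))$. Fix $H_1,\dots,H_L$ with $\Sigma\le\delta^2/4$.

It remains to implement each $B_i$. Apply Theorem 5.1 in dimension $K$ with error $\epsilon'=\epsilon\delta/(4(L+1)NT)$. Prepend the layer index and the block index to every query. The blocks then read independent oracle bits, and one run of the circuit handles all blocks in superposition.

For every oracle, the resulting circuit is within $(L+1)\epsilon'\le\epsilon$ of a clean implementation of a unitary $U_f$. Coupling the blocks separately gives $\mathbb E\|U_f-U\|\le(L+1)N\epsilon'$, which adds at most $\delta/2$ to the advantage. The number of queries is
$$O\big(L\sqrt K\log^3(2/\epsilon')\big)=O\big(\sqrt{T/N}\,\log^4(T/\epsilon\delta)\big).\qquad∎$$
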